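\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\homeo}{\mathsf{Homeo}}
\DeclareMathOperator{\rep}{\mathsf{Rep}_{\operatorname{irr}}}
\DeclareMathOperator{\fix}{\mathsf{Fix}}
\DeclareMathOperator{\supp}{\mathsf{Supp}}
\DeclareMathOperator{\Lip}{\mathsf{Lip}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
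\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\Hsf}{\mathsf H}
\newcommand{\tr}{\mathsf t}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\emptyset}{\varnothing}

\title{Which flows are moduli spaces of group actions on the line?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Group actions on the real line, semi-conjugacy, Deroin space, flows}

\begin{document}

\begin{abstract}
The semi-conjugacy classes of actions of a finitely generated group on the line are the orbits of a flow on a compact metrisable space, its \emph{Deroin space}. Brum, Matte Bon, Rivas and Triestino realised a class of expansive flows of dimension one in this way, and asked which flows occur. We prove that a flow without fixed points is a Deroin space if and only if it is reversed by a fixed-point-free involution. Nothing is assumed on its dimension, expansivity or periodic orbits. We also characterise the Deroin spaces having fixed points and no periodic orbits. For flows having both, we show that the known necessary conditions are not sufficient, but that they become so if one is allowed to add periodic orbits.

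\smallskip
{\noindent\footnotesize \textbf{MSC\textup{2020}:} Primary 37C85, 57M60. Secondary 37E05, 37B05.}
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the space of all actions of a finitely generated group $G$ on the real line, and the shapes that this space can take. By an action we mean a homomorphism to the group $\homeo_0(\R)$ of increasing homeomorphisms. It is \emph{irreducible} if no point is fixed by the whole group, and irreducible actions form a space $\rep(G;\R)$, with the topology inherited from the compact-open topology. Two of them are \emph{semi-conjugate} if they are intertwined by a non-decreasing map of the line.

The quotient of $\rep(G;\R)$ by semi-conjugacy is often far from Hausdorff, but it is always the orbit space of a flow on a compact metrisable space. This flow $(\D,\Psi)$ comes from the work of Deroin \cite{Der} and of Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. It is called the \emph{Deroin space} of $G$, or its space of harmonic actions. It is unique up to \emph{flow equivalence}, that is, up to a homeomorphism sending oriented orbits to oriented orbits (see \S\ref{s-deroin}). Conjugating actions by the reflection $x\mapsto-x$ shows that it is \emph{freely reversible}: some involution without fixed points is a flow equivalence between the flow and its time-reverse.

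Brum, Matte Bon, Rivas and Triestino asked which flows are Deroin spaces \cite[Question 1.10]{BMRT}. They proved \cite[Theorem 1.1]{BMRT} that a freely reversible flow without fixed points is one, provided that
\begin{itemize}
\item it is expansive,
\item the underlying space has topological dimension $1$, and
\item its non-periodic points are dense.
\end{itemize}
Such flows are suspensions of subshifts, and the groups are Thompson-like groups, related to those of Hyde and Lodha \cite{HL} and of Matte Bon and Triestino \cite{MBT}. Deroin spaces have since been used to study the Borel complexity of semi-conjugacy \cite{BGM}, but we know of no more general realisation theorem. Our first result removes all three hypotheses.

\begin{thm}\label{t-main}
A flow $(Y,\Phi)$ without fixed points on a compact metrisable space is flow equivalent to the Deroin space of a finitely generated group if and only if it is freely reversible.

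In that case one can choose a group $G$ which is perfect and left-orderable, and acts on $Y$ preserving every orbit, so that the equivalence is $G$-equivariant. The action on $Y$ is faithful if non-periodic points are dense.
\end{thm}

For instance, the geodesic flow of any closed Riemannian manifold is a Deroin space, since it is reversed by $v\mapsto-v$. So is the disjoint union of any fixed-point-free flow on a compact metrisable space with its time-reverse.

Let us now allow fixed points. In a Deroin space they correspond to actions by translations, so they form a sphere, on which the reflection acts as the antipodal map. Throughout the paper, a \emph{periodic orbit} is never a fixed point.

\begin{dfn}
A flow $(Y,\Phi)$ on a compact metrisable space is \emph{admissible} if it is freely reversible through an involution whose restriction to $\fix(\Phi)$ is topologically conjugate to the antipodal map of $\Sph^{n-1}$, for some $n\ge0$ (where $\Sph^{-1}=\emptyset$).
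\end{dfn}

Every Deroin space is admissible. The converse is true up to periodic orbits.

\begin{thm}\label{t-fixed}
Let $(Y,\Phi)$ be an admissible flow. There are a finitely generated group $G$ acting on $Y$, and a $G$-equivariant flow equivalence from $Y$ onto a closed invariant subset of the Deroin space of $G$, whose complement is a union of periodic orbits. This complement is empty if $\Phi$ has no periodic orbit.

In particular, a flow without periodic orbits is a Deroin space if and only if it is admissible.
\end{thm}

One might now expect all admissible flows to be Deroin spaces. This is false, so the extra orbits in Theorem \ref{t-fixed} cannot be avoided in general.

\begin{prop}\label{p-obstruction}
If the Deroin space of a finitely generated group has a periodic orbit, then every neighbourhood of every fixed point contains a periodic orbit.
\end{prop}

Thus two fixed points together with two circles form an admissible flow which is not a Deroin space. These three statements answer the question of \cite{BMRT} for all flows, except the admissible flows which have fixed points and in which every fixed point is a limit of periodic orbits. We do not settle that case; see Question \ref{q-mixed}.

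Here are two applications. The first one determines which compact metrisable spaces are moduli spaces in the naive sense.

\begin{cor}\label{c-moduli}
A compact metrisable space is homeomorphic to the quotient of $\rep(G;\R)$ by semi-conjugacy, for some finitely generated group $G$, if and only if it admits an involution without fixed points. If actions are also identified with their conjugates by the reflection, then every compact metrisable space occurs.
\end{cor}

The second concerns finitely generated simple groups acting along the orbits of a flow. Examples were known for suspensions of minimal subshifts \cite{MBT} and for irrational linear flows on the $2$-torus \cite{HLR}.

\begin{cor}\label{c-simple}
Let $(Y,\Phi)$ be a minimal flow on a compact metrisable space, other than a point or a periodic orbit. Then some finitely generated simple left-orderable group acts on $Y$ preserving every $\Phi$-orbit, and its irreducible actions on the line are, up to semi-conjugacy and reflection, exactly its actions on the $\Phi$-orbits.
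\end{cor}

\subsection*{On the group construction}
The groups of \cite{BMRT} are made of transformations which are locally constant transversally to the flow. This requires totally disconnected cross-sections, and finite generation then comes from expansivity. We work instead in the group of all transformations which move points along the flow in a bi-Lipschitz way, and we single out two properties of a subgroup $G$. The first is fragmentation. The second is that the elements of $G$ supported in a small open set lie in the derived subgroup of a \emph{finitely generated} subgroup of $G$, itself of small support. We show in \S\ref{s-actions} that these properties determine all minimal actions of $G$. That argument follows the plan of \cite[\S5.3]{BMRT}, with changes needed to handle arbitrary cross-sections.

The main point is to find such a group. A classical trick, which appears in work of Fisher, Galvin, and Calegari and Freedman \cite{CF} and which we take from Le Roux and Mann \cite[Construction 2.3]{LRM}, expresses any sequence of homeomorphisms with small support as commutators in a group with three generators. But adding these generators to $G$ creates new elements of small support, which must be expressed in turn. We break this circle with the contraction principle: the generators are the fixed point of a map which encodes, inside each generator, the words in the generators themselves.

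For Theorem \ref{t-fixed}, we slow the flow down near its fixed points and compactify their complement into a flow \emph{without} fixed points. This gives a group $N$. We then extend $N$ by $\Z^n$ in such a way that the orbits added at infinity are not invariant, and hence give no action of the extension.

\begin{ques}\label{q-mixed}
Among admissible flows with fixed points, all of which are limits of periodic orbits, which ones are Deroin spaces?
\end{ques}

\section{General preliminaries}

\subsection{Actions on the line}
We use the following standard facts; see \cite{Navas} and \cite[\S2]{BMRT}. An irreducible action of a finitely generated group has a minimal set. Either this set is a closed discrete orbit, on which the group acts through a cyclic quotient, or it is perfect and it is the only minimal set. By H\"older's theorem, a group acting freely on the line is abelian, and if the action is also minimal then it is conjugate to an action by translations. The centraliser of a minimal action acts freely, because the fixed set of each of its elements is invariant. An action is \emph{cyclic} if its image is an infinite cyclic group of translations.

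We write $[a,b]=aba^{-1}b^{-1}$, and $\tr_s$ for the translation by $s$.

\begin{lem}\label{l-commuting}
Let $A,A'$ be commuting groups of increasing homeomorphisms of an open interval $J$. Assume that $A$ is finitely generated and has no fixed point. Then $[A,A]$ or $[A',A']$ has fixed points accumulating at both ends of $J$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a minimal set for $A$; it accumulates at both ends. If it is discrete, then $[A,A]$ fixes it pointwise. Otherwise it is unique, hence $A'$-invariant. Collapsing its gaps gives a minimal action of $A$ on a line, whose centraliser is abelian. So $[A',A']$ acts trivially on this line, and therefore on $\Lambda$.
\end{proof}

\begin{lem}\label{l-minimal}
Let $K$ act on an open interval $J$ without fixed points. Assume that for every open interval $W\subset J$ and every $\xi\in W$, the group $K$ is generated by elements sending $\xi$ into $W$. Then the action is minimal.
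\end{lem}

\begin{proof}
Otherwise, let $W$ be a component of the complement of a proper non-empty closed invariant set. An element sending a point of $W$ into $W$ preserves $W$. So $K$ fixes the endpoints of $W$, one of which lies in $J$.
\end{proof}

\subsection{Flows}\label{s-flows}
Let $(Y,\Phi)$ be a flow on a compact metrisable space, and set $Y_0=Y\setminus\fix(\Phi)$. Precisely, a flow equivalence to $(Y',\Phi')$ is a homeomorphism $j\colon Y\to Y'$ such that for every $y$ we have $j(\Phi^ty)=\Phi'^{\,k(t)}j(y)$, for some $k\in\homeo_0(\R)$ fixing $0$ and depending on $y$.

For a function $u$ we write $\|u\|$ for its supremum norm, and $\Lip(u)$ for the least common Lipschitz constant of the maps $t\mapsto u(\Phi^ty)$. We set $Xu(y)=\frac{d}{dt}u(\Phi^ty)|_{t=0}$, and call $u$ \emph{smooth} if all the functions $X^mu$, $m\ge0$, exist and are continuous. Convolution along the flow approximates continuous functions by smooth ones, and provides smooth partitions of unity.

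A \emph{flow box} is an open set $B$ which is the homeomorphic image of some $S\times(-a,a)$ under $(x,t)\mapsto\Phi^tx$, with $S\subset Y$ locally compact. The images of the sets $\{x\}\times(-a,a)$ are its \emph{plaques}, and $t$ is its \emph{time coordinate}. Every $y\in Y_0$ lies in arbitrarily small flow boxes \cite{Whitney}: take for $S$ a small neighbourhood of $y$ in the level set of a smooth function $u$ with $Xu(y)>0$.

If $w\colon Y_0\to(0,1]$ is continuous, the \emph{flow generated by $wX$} is the flow $\Phi_w$ which fixes $\fix(\Phi)$ pointwise and satisfies $\Phi^ty=\Phi_w^{s}y$ on $Y_0$, where $s=\int_0^tw(\Phi^uy)^{-1}du$. It has the same oriented orbits as $\Phi$. It is continuous also at the fixed points, because $\Phi_w^ty\in\Phi^{[-|t|,|t|]}y$.

The next lemma is proved in Appendix \ref{appendix}.

\begin{lem}\label{l-straighten}
Let $\sigma$ be an involution of $Y$ which is a flow equivalence between $\Phi$ and its time-reverse. Then there is a flow $\Phi'$ on $Y$ such that the identity is a flow equivalence between $\Phi$ and $\Phi'$, and $\sigma\Phi'^{\,t}=\Phi'^{\,-t}\sigma$ for all $t$.
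\end{lem}

Given $\sigma$, a function $u$ is \emph{even} if $u\circ\sigma=u$, and \emph{odd} if $u\circ\sigma=-u$.

\section{The Deroin space}\label{s-deroin}

\subsection{Definition and known properties}
The \emph{translation flow} on $\rep(G;\R)$ is given by $\Psi^s(\rho)=\tr_{-s}\rho\,\tr_s$, and $G$ acts on $\rep(G;\R)$ by $g.\rho=\Psi^{\rho(g)(0)}(\rho)$. Two actions are \emph{pointed conjugate} if they are conjugate by an element of $\homeo_0(\R)$ fixing $0$. We denote by $\bar\rho$ the conjugate of $\rho$ by $x\mapsto-x$. The following statement collects results of \cite{DKNP} and \cite[Chapter 14]{BMRT-LM}, in the form given in \cite[\S3]{BMRT}.

\begin{thm}\label{t-deroin}
Let $G$ be a finitely generated group. There are a compact $\Psi$-invariant set $\D\subset\rep(G;\R)$, consisting of minimal or cyclic actions, and a continuous $G$-equivariant retraction $r\colon\rep(G;\R)\to\D$, with the following properties.
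\begin{enumerate}
\item If $\rho$ is minimal or cyclic, then $r(\rho)$ is the only element of $\D$ pointed conjugate to $\rho$.
\item Two actions are semi-conjugate if and only if their images under $r$ lie in the same $\Psi$-orbit.
\item The map $\iota\colon\rho\mapsto r(\bar\rho)$ is a fixed-point-free involution of $\D$, and a flow equivalence between $\Psi$ and its time-reverse.
\item The point $r(\rho)$ is fixed by $\Psi$ if and only if $\rho$ is semi-conjugate to an action by translations. In that case $r(\rho)$ is an action by translations.
\end{enumerate}
The flow $(\D,\Psi)$ is unique up to $G$-equivariant flow equivalence.
\end{thm}

This flow is the Deroin space of $G$. If $\rho$ is minimal or cyclic and $k$ is a pointed conjugacy from $\rho$ to $r(\rho)$, then $\Psi^s(\rho)$ is pointed conjugate to $\Psi^{k(s)}(r(\rho))$. Hence
\begin{equation}\label{e-r}
r(\Psi^s(\rho))=\Psi^{k(s)}(r(\rho))\qquad\text{for all }s\in\R.
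\end{equation}
In particular, if $\rho$ is minimal, has non-abelian image and commutes with a non-trivial translation, then $r(\rho)$ lies on a periodic orbit.

\subsection{Necessary conditions}
Every non-zero $v\in\Hom(G,\R)$ defines an action $g\mapsto\tr_{v(g)}$, and two such actions are conjugate exactly when the homomorphisms are positively proportional. So $r$ induces a homeomorphism from the unit sphere of $\Hom(G,\R)$ onto the fixed set of $\Psi$ in $\D$, which takes the antipodal map to $\iota$. Thus Deroin spaces are admissible, as observed in \cite[Propositions 3.9 and 3.10]{BMRT}.

The further obstruction comes from the familiar fact that lifts of an action on the circle can be modified by homomorphisms to $\Z$.

\begin{proof}[Proof of Proposition \ref{p-obstruction}]
Let $\rho\in\D$ lie on a periodic orbit, of period $\omega$. Then $\rho$ is minimal and commutes with $\tr_\omega$. Its image is not abelian, by H\"older's theorem and Theorem \ref{t-deroin}(4). So the invariant set $\fix(\rho([G,G]))$ is empty. For $v\in\Hom(G,\Z)$, define an action by
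\[\rho^v(g)(t)=\rho(g)(t)+\omega\,v(g).\]
It agrees with $\rho$ on $[G,G]$, so it is irreducible, has non-abelian image, and has no closed discrete orbit. Its unique minimal set is preserved by $\tr_\omega$, hence by $\rho(G)$, so it is the whole line. By \eqref{e-r}, the set $\ell_v=\{r(\Psi^s(\rho^v)):s\in\R\}$ is a periodic orbit.

Fix $v\ne0$ and let $m\to+\infty$. Conjugating $\Psi^s(\rho^{mv})$ by $t\mapsto t/(m\omega)$ does not change its image under $r$. It gives an action in which each $g$ displaces every point by $v(g)+O(1/m)$, uniformly in $s$. Since $r$ is continuous, the orbits $\ell_{mv}$ converge to the fixed point associated with $v$. Such fixed points are dense in the sphere of all fixed points.
\end{proof}

\section{Finitely generated groups of homeomorphisms of flows}

\subsection{Bi-Lipschitz transformations along a flow}
By Lemma \ref{l-straighten}, we may work in the following setting.

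\begin{ass}\label{standing}
The flow $(Y,\Phi)$ is defined on a non-empty compact metrisable space, and $\sigma$ is an involution of $Y$ without fixed points such that $\sigma\Phi^t=\Phi^{-t}\sigma$.
\end{ass}

An element $g$ of $\Hsf(Y)$ is, by definition, a continuous odd function $\tau_g\colon Y\to\R$ such that the maps
\begin{equation}\label{e-rho}
\rho_y(g)\colon t\mapsto t+\tau_g(\Phi^ty),\qquad y\in Y,
\end{equation}
are increasing and bi-Lipschitz, with a constant independent of $y$. We set $g.y=\Phi^{\tau_g(y)}y$. The formulas
\[\tau_{gh}(y)=\tau_h(y)+\tau_g(h.y),\qquad\tau_{g^{-1}}(y)=\rho_y(g)^{-1}(0)\]
make $\Hsf(Y)$ into a group, which acts on $Y$ by homeomorphisms commuting with $\sigma$. Each $\rho_y$ is an action of $\Hsf(Y)$ on the line, depending continuously on $y$, and
\[\rho_{\Phi^sy}=\Psi^s(\rho_y),\qquad\rho_{\sigma y}=\bar\rho_y.\]
The kernels of the actions $\rho_y$ intersect trivially, so $\Hsf(Y)$ is left-orderable. Its action on $Y$ is faithful if the points which are neither fixed nor periodic are dense. We often identify $g$ with $\tau_g$, and write for instance $\|g-h\|$, or $\mu g$ for the product of $\tau_g$ with an even function $\mu$.

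\begin{lem}\label{l-embedding}
Let $G\le\Hsf(Y)$ be finitely generated. Assume that the actions $\rho_y$ of $G$ are minimal or cyclic, and that no two of them are pointed conjugate. Then $j\colon y\mapsto r(\rho_y)$ is a $G$-equivariant flow equivalence onto a closed invariant subset of $\D$, and $j\sigma=\iota j$. Its image consists of the elements of $\D$ which are pointed conjugate to some $\rho_y$.
\end{lem}

\begin{proof}
The map $j$ is continuous and injective on a compact space, and \eqref{e-r} shows that it is a flow equivalence onto an invariant set. The rest follows from Theorem \ref{t-deroin} and the relations $\rho_{g.y}=g.\rho_y$ and $\rho_{\sigma y}=\bar\rho_y$.
\end{proof}

\subsection{Ample subgroups}
From here to the end of \S\ref{s-actions}, we assume that \emph{$\Phi$ has no fixed point}. Let $\pi\colon Y\to Z=Y/\langle\sigma\rangle$ be the quotient map, which is a double cover. The group $\Hsf(Y)$ acts on $Z$, and we regard even functions as functions on $Z$. A \emph{chart} is the image in $Z$ of a flow box $B$ disjoint from $\sigma B$; we identify it with $B$.

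The \emph{support} $\supp(g)\subset Z$ of $g$ is the closure of $\pi(\{\tau_g\ne0\})$. For $G\le\Hsf(Y)$ and an open set $U\subset Z$, let $G_U$ be the subgroup of elements of $G$ whose support is contained in $U$. Then $gG_Ug^{-1}=G_{g.U}$ for $g\in G$, and $G_U$ commutes with $G_V$ when $U\cap V=\emptyset$. An element supported in a chart $S\times(-a,a)$ is the same thing as a continuous family $(g_x)_{x\in S}$ of uniformly bi-Lipschitz increasing homeomorphisms of $(-a,a)$, such that $g_x(t)=t$ outside a compact subset of the chart.

\begin{dfn}\label{d-ample}
A subgroup $G\le\Hsf(Y)$ is \emph{ample} if the following hold for every open set $V\subset Z$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} For every cover $\mathcal U$ of $V$ by open subsets of $V$, the group $G_V$ is generated by the subgroups $G_U$, $U\in\mathcal U$.
\item\label{A2} For every $z\in V$, there are an open neighbourhood $U$ of $z$ and a finitely generated subgroup $A\le G_V$, not fixing $z$, such that $G_U\le[A,A]$.
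\end{enumerate}
\end{dfn}

\begin{lem}\label{l-ample}
An ample group $G$ is finitely generated and perfect. For every chart $V$, the group $G_V$ acts minimally on each plaque of $V$. The actions $\rho_y$ of $G$ are minimal, and no two of them are pointed conjugate.
\end{lem}

\begin{proof}
Cover $Z$ by finitely many sets $U_i$ as in \ref{A2}, with corresponding subgroups $A_i$. By \ref{A1}, $G$ is generated by the subgroups $[A_i,A_i]$, hence by the $A_i$. This gives the first claim.

By \ref{A2}, $G_V$ fixes no point of $V$. By \ref{A1}, applied to charts with short plaques, it is generated by elements of arbitrarily small norm. So both minimality statements follow from Lemma \ref{l-minimal}.

Pointed conjugate actions $\rho_y,\rho_{y'}$ give the same sign to $\tau_g(y)$ and $\tau_g(y')$, for every $g\in G$. If $\pi(y)\ne\pi(y')$, then \ref{A2} provides $g$ with $\tau_g(y)\ne0=\tau_g(y')$. If $y'=\sigma y$, then any $g$ with $\tau_g(y)\neq0$ gives opposite signs.
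\end{proof}

In \S\ref{s-fixed} we will need ample groups with prescribed automorphisms. A \emph{symmetry} is a homeomorphism $q$ of $Y$ commuting with $\sigma$, such that
\[q(\Phi^ty)=\Phi^{\alpha_q(y,t)}q(y)\]
for a continuous function $\alpha_q$, where the maps $\alpha_q(y,\cdot)$ fix $0$ and are increasing and uniformly bi-Lipschitz. The group of periods of a point is discrete, so $\alpha_q$ is unique. Therefore $\alpha_q(y,s+t)=\alpha_q(y,s)+\alpha_q(\Phi^sy,t)$ and $\alpha_q(\sigma y,-t)=-\alpha_q(y,t)$. It follows that $\tau_{q_*g}(q(y))=\alpha_q(y,\tau_g(y))$ defines an automorphism $q_*$ of $\Hsf(Y)$, which satisfies
\begin{equation}\label{e-symmetry}
\rho_{q(y)}(q_*g)=\alpha_q(y,\cdot)\circ\rho_y(g)\circ\alpha_q(y,\cdot)^{-1}.
\end{equation}

\begin{thm}\label{t-existence}
Let $\Gamma$ be a countable subset of $\Hsf(Y)$, and $\mathcal Q$ a countable set of symmetries. There is an ample group $G\le\Hsf(Y)$ containing $\Gamma$, such that $q_*(G)\subset G$ for all $q\in\mathcal Q$.
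\end{thm}

The proof occupies the next two subsections.

\subsection{Words in unknown generators}
Let $\mathcal B\subset\Hsf(Y)$ be the set of continuous odd functions $u$ with $\|u\|\le1$ and $\Lip(u)\le1/2$. The space $\mathcal P=\mathcal B^{\N}$ is complete for the distance $\operatorname{dist}(s,s')=\sup_j\|s_j-s_j'\|$. We think of $s\in\mathcal P$ as a sequence of generators, yet to be determined.

Say that a map $T\colon\mathcal P\to\Hsf(Y)$ is \emph{tame}, with constant $L\ge1$, if for all $s,s'\in\mathcal P$ and $y\in Y$,
\[\|T(s)\|\le L,\qquad\rho_y(T(s))\text{ is $L$-bi-Lipschitz},\qquad\|T(s)-T(s')\|\le L\operatorname{dist}(s,s').\]
Constant maps and the coordinates $s\mapsto s_j$ are tame. If the maps $\rho_y(g)$ are $L$-bi-Lipschitz, then
\[\|gh-g'h'\|\le L\|h-h'\|+\|g-g'\|,\qquad\|g^{-1}-g'^{-1}\|\le L\|g-g'\|.\]
So tame maps form a group under pointwise multiplication. This group is preserved by $T\mapsto q_*\circ T$, for every symmetry $q$.

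\begin{lem}\label{l-cutoff}
Let $T$ be tame with constant $L$, and let $\mu\colon Z\to[0,1]$ be continuous with $\Lip(\mu)\le1/(2L^2)$. Then $\mu T\colon s\mapsto\mu\,T(s)$ is tame.
\end{lem}

\begin{proof}
Write $\tau=\tau_{T(s)}$. Along an orbit, the derivative of $t+\mu\tau$ is almost everywhere $(1+\mu\tau')+\mu'\tau$. The first term lies in $[1/L,L]$, and the second has absolute value at most $1/(2L)$. The other two conditions are clear.
\end{proof}

Fix a sequence of finite smooth partitions of unity on $Z$, whose supports have diameters tending to $0$. Let $\mathcal M$ be the $\Q$-vector space spanned by all their members. It is countable and contains the rational constants.

\begin{lem}\label{l-fragmentation}
Let $\mathcal G$ be a group of tame maps, which contains $\mu T$ whenever $T\in\mathcal G$, $\mu\in\mathcal M$ and $\mu T$ is tame. Then for every $s\in\mathcal P$, the group $G=\{T(s):T\in\mathcal G\}$ satisfies \ref{A1}.
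\end{lem}

\begin{proof}
Let $g=T(s)\in G_V$, and let $\mathcal U$ be an open cover of $V$. Choose one of the fixed partitions of unity $\lambda_1,\dots,\lambda_m$, so fine that each set $\supp(\lambda_l)\cap\supp(g)$ lies in a member of $\mathcal U$. For an integer $M$, define $0=\mu_0\le\mu_1\le\dots\le\mu_{mM}=1$ in $\mathcal M$ by adding successively $\lambda_1/M,\dots,\lambda_m/M$, and repeating this $M$ times. Each $\mu_i$ is a constant plus some $(\lambda_1+\dots+\lambda_l)/M$. So for large $M$, Lemma \ref{l-cutoff} shows that all the $g_i=\mu_ig$ belong to $G$.

Now $g=(g_0^{-1}g_1)(g_1^{-1}g_2)\cdots(g_{mM-1}^{-1}g_{mM})$. The function associated with $g_{i-1}^{-1}g_i$ vanishes wherever $(\mu_i-\mu_{i-1})\tau_g$ does. So this factor is supported in one of the sets $\supp(\lambda_l)\cap\supp(g)$.
\end{proof}

\subsection{Generators which encode their own words}
Set $I=(-1,1)$ and $I'=(-5,5)$. Fix increasing piecewise linear homeomorphisms $c,d$ of $\R$, compactly supported in $I'$ and in $(-21,21)$ respectively, with
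\[c(t)=\tfrac12(t+4)\ \text{ on }[-1,4],\qquad d(t)=\tfrac12(t+20)\ \text{ on }[-5,20].\]
The intervals $c^m(I)\subset I'$, $m\ge0$, are pairwise disjoint, and so are the intervals $d^k(I')$, $k\ge0$. On $I$, the map $d^kc^m$ is affine with slope $2^{-k-m}$.

Choose charts $V_j$, $j\in\N$, and write $V_j=S_j\times(-21,21)$. Here time is measured in a unit depending on $j$, which affects neither slopes nor ratios of displacements. Choose also
\begin{itemize}
\item a compactly supported continuous function $\eta_j\colon S_j\to[0,1]$;
\item a continuous function $\nu_j\colon Z\to[0,1]$ with $\Lip(\nu_j)<\infty$, supported in $\{\eta_j=1\}\times I$ and equal to $1$ on an open set $U_j$.
\end{itemize}
We make these choices so that, whenever $z$ lies in an open set $V$, we have $z\in U_j\subset V_j\subset V$ for some $j$. This is possible since, for each $\delta>0$, finitely many sets $U_j$ with $\operatorname{diam}V_j<\delta$ suffice to cover $Z$.

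Let $c_j,d_j\in\Hsf(Y)$ be the elements supported in $V_j$ which act on the plaque of $x\in S_j$ by $(1-\eta_j(x))\,\mathrm{id}+\eta_j(x)c$ and $(1-\eta_j(x))\,\mathrm{id}+\eta_j(x)d$. Note that $c_j$ moves every point of $U_j$.

Let $\mathbf g=(g_k)_{k\ge0}$ be a sequence of elements of $\mathcal B$ supported in $\supp(\nu_j)$. We define an element $E_j(\mathbf g)$, supported in $V_j$, which acts on the plaque of $x$ by
\[\prod_{k,m\ge0}(d^kc^m)\,g_{k,x}\,(d^kc^m)^{-1}.\]

\begin{lem}\label{l-encoding}
The element $E_j(\mathbf g)$ is well defined and belongs to $\mathcal B$. Moreover
\[\|E_j(\mathbf g)-E_j(\mathbf g')\|\le\sup_k2^{-k}\|g_k-g_k'\|\qquad\text{and}\qquad g_k=[\,d_j^{-k}E_j(\mathbf g)d_j^{k},\,c_j\,].\]
\end{lem}

\begin{proof}
The factor of index $(k,m)$ is supported in $S_j\times d^kc^m(I)$, and these sets are pairwise disjoint. Its displacement function is a copy of $\tau_{g_k}$, rescaled by $2^{-k-m}$ both in the time variable and in value. So it is $\frac12$-Lipschitz along the flow, and has norm at most $2^{-k-m}$. The sum of these functions therefore converges uniformly to an element of $\mathcal B$ with compact support in $V_j$, and the inequality follows.

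We check the commutator formula, which is that of \cite[Construction 2.3]{LRM}, on each plaque. If $\eta_j(x)\ne1$, then $g_k$ and $E_j(\mathbf g)$ are trivial on the plaque of $x$, and there is nothing to prove. If $\eta_j(x)=1$, then $c_j,d_j$ act as $c,d$. The map $d_j^{-k}E_j(\mathbf g)d_j^k$ preserves $I'$ and acts on it as $e=\prod_{m\ge0}c^mg_{k,x}c^{-m}$. Since $c$ is supported in $I'$, the commutator is $e\,(cec^{-1})^{-1}=g_{k,x}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-existence}]
Let $\mathcal G$ be the smallest group of tame maps which
\begin{itemize}
\item contains the coordinates $s\mapsto s_j$, and the constant maps $c_j$, $d_j$ and $\gamma\in\Gamma$;
\item is preserved by $q_*$, for all $q\in\mathcal Q$;
\item contains $\mu T$ whenever $T\in\mathcal G$, $\mu\in\mathcal M$ and $\mu T$ is tame.
\end{itemize}
It is countable. For each $j$, let $\mathcal G_j$ be the set of $T\in\mathcal G$ such that $\nu_jT(s)\in\mathcal B$ for all $s\in\mathcal P$. Choose an injective map $k_j\colon\mathcal G_j\to\N$ such that each $T\in\mathcal G_j$ is tame with a constant at most $2^{k_j(T)-1}$. For $s\in\mathcal P$, let $\mathbf g^j(s)$ be the sequence whose term of index $k_j(T)$ is $\nu_jT(s)$, for $T\in\mathcal G_j$, and whose other terms are trivial. Define
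\[\Theta\colon\mathcal P\to\mathcal P,\qquad\Theta(s)_j=E_j(\mathbf g^j(s)).\]
By Lemma \ref{l-encoding}, $\Theta$ is $\frac12$-Lipschitz. Let $s^*$ be its fixed point, and set
\[G=\{T(s^*):T\in\mathcal G\}.\]
This group contains $\Gamma$, is preserved by the maps $q_*$, and satisfies \ref{A1} by Lemma \ref{l-fragmentation}.

Let $A_j=\langle s^*_j,c_j,d_j\rangle$. It is a subgroup of $G_{V_j}$ which fixes no point of $U_j$. As $s_j^*=E_j(\mathbf g^j(s^*))$, Lemma \ref{l-encoding} gives
\begin{equation}\label{e-encoded}
\nu_jT(s^*)\in[A_j,A_j]\qquad\text{for all }T\in\mathcal G_j.
\end{equation}
To obtain \ref{A2} it remains to prove that $G_{U_j}\le[A_j,A_j]$. Let $g=T(s^*)\in G_{U_j}$, where $T$ is tame with constant $L$. For an integer $M$, write $T=T_{M-1}\cdots T_0$ with
\[T_i=\left(\tfrac{i+1}MT\right)\left(\tfrac iMT\right)^{-1}\in\mathcal G.\]
By \eqref{e-rho},
\[\tau_{T_i(s)}(y)=\tfrac1M\,\tau_{T(s)}\Big(\big(\tfrac iMT(s)\big)^{-1}.y\Big).\]
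So $\|T_i(s)\|\le L/M$ and $\Lip(T_i(s))\le L^2/M$ for all $s$. Hence $T_i\in\mathcal G_j$ when $M$ is large. The same formula shows that $T_i(s^*)$ is supported in $\supp(g)\subset U_j$, where $\nu_j=1$. Thus $T_i(s^*)=\nu_jT_i(s^*)$, and \eqref{e-encoded} gives $g\in[A_j,A_j]$.
\end{proof}

\section{Actions on the line of ample groups}\label{s-actions}

\subsection{The classification}

\begin{thm}\label{t-classification}
Let $G\le\Hsf(Y)$ be ample. Every minimal action of $G$ on the line is pointed conjugate to $\rho_y$, for a unique $y\in Y$.
\end{thm}

We first explain how this gives the realisation theorem.

\begin{proof}[Proof of Theorem \ref{t-main}]
Free reversibility is necessary by Theorem \ref{t-deroin}(3). Conversely, if $Y$ is empty take the trivial group. Otherwise we may assume, by Lemma \ref{l-straighten}, that Assumption \ref{standing} holds. Let $G\le\Hsf(Y)$ be an ample group, given by Theorem \ref{t-existence}. By Lemma \ref{l-ample}, it is finitely generated and perfect, and Lemma \ref{l-embedding} applies. A perfect group has no cyclic action, so $j\colon Y\to\D$ is onto by Theorem \ref{t-classification}. Left-orderability and faithfulness are inherited from $\Hsf(Y)$.
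\end{proof}

Uniqueness in Theorem \ref{t-classification} is part of Lemma \ref{l-ample}. For existence, fix a minimal action $\rho$ of $G$. For an open set $U\subset Z$, write
\[\Omega(U)=\R\setminus\fix(\rho(G_U)).\]
Then $\rho(g)(\Omega(U))=\Omega(g.U)$. In particular, if $U\cap V=\emptyset$ then $G_V$ permutes the components of $\Omega(U)$.

\subsection{Supports of local subgroups}

\begin{lem}\label{l-bounded}
Every $z\in Z$ has a neighbourhood $U$ such that all components of $\Omega(U)$ are bounded.
\end{lem}

\begin{proof}
Choose $g\in G$ moving $z$, and a neighbourhood $V$ of $z$ disjoint from $g.V$. Take $U$ and $A\le G_V$ as in \ref{A2}, so that $A'=gAg^{-1}$ commutes with $A$. It is enough to show that the fixed points of $\rho([A,A])$ accumulate at $+\infty$, the case of $-\infty$ being symmetric.

If they do not, then $\R\setminus\fix(\rho(A))$ has a component $J$ which is unbounded above. It is the only such component, so it is preserved by $A'$. By Lemma \ref{l-commuting}, the fixed points of $\rho([A',A'])$ accumulate at $+\infty$. This is absurd, since $[A',A']$ is conjugate to $[A,A]$.
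\end{proof}

\begin{lem}\label{l-nowhere}
For every $z\in Z$, the set $\bigcap_{U\ni z}\Omega(U)$ has empty interior.
\end{lem}

\begin{proof}
Let $O_z$ be this interior, and let $\mathcal J$ be the family of all components of all the sets $O_z$, $z\in Z$. This family is $\rho$-invariant. Cover $Z$ by finitely many sets $U_i$ as in Lemma \ref{l-bounded}. Each $O_z$ lies in some $\Omega(U_i)$. So for every $\xi\in\R$, the union $M(\xi)$ of the members of $\mathcal J$ containing $\xi$ is bounded.

We claim that any two members of $\mathcal J$ are nested or disjoint. Suppose that $(a,b)$ and $(a',b')$ are components of $O_z$ and $O_{z'}$, with $a<a'<b<b'$. Then $z\ne z'$. As $U$ shrinks to $z$, the endpoints of the component of $\Omega(U)$ containing $(a,b)$ converge to $a$ and $b$; likewise for $z'$. So there are disjoint open sets $U,U'$, and components $(a_1,b_1)$ of $\Omega(U)$ and $(a_1',b_1')$ of $\Omega(U')$, with $a_1<a_1'<b_1<b_1'$. The group $G_{U'}$ fixes $a_1'$, so it preserves $(a_1,b_1)$ and fixes $b_1$. This contradicts $b_1\in\Omega(U')$.

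Suppose that $\mathcal J$ is not empty. By minimality it covers $\R$. Let $J\in\mathcal J$ contain $b=\sup M(0)$. Then $J$ meets some $J'\in\mathcal J$ containing $0$, and is not contained in it since $b\notin J'$. So $J'\subset J$, whence $J\subset M(0)$. This contradicts the definition of $b$.
\end{proof}

Let $W$ be an open interval and $\xi\in W$. By Lemma \ref{l-nowhere}, every $z\in Z$ has a neighbourhood $U$ such that $\rho(G_U)$ has a fixed point in $W$ on each side of $\xi$. Together with \ref{A1}, this gives the following.
\begin{enumerate}[label=($*$)]
\item\label{star} For every open set $V\subset Z$, the group $G_V$ is generated by subgroups $G_U$, with $U\subset V$, each of which has a fixed point in $W$ on both sides of $\xi$.
\end{enumerate}
In particular, by Lemma \ref{l-minimal}, $G_V$ acts minimally on each component of $\Omega(V)$.

\begin{lem}\label{l-disjoint}
If $U\cap V=\emptyset$, then $\Omega(U)\cap\Omega(V)=\emptyset$.
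\end{lem}

\begin{proof}
Suppose that $\xi$ lies in both sets, and let $K$ be the component of $\Omega(V)$ containing it. By \ref{star}, there is an open set $U'\subset U$ such that $\xi$ lies in a component $J$ of $\Omega(U')$ whose endpoints belong to $K$. The group $G_V$ permutes the components of $\Omega(U')$. By \ref{star} again, it is generated by elements sending $\xi$ into $J$. So it preserves $J$ and fixes its endpoints, although they belong to $\Omega(V)$.
\end{proof}

\subsection{From the line to an orbit}

\begin{lem}\label{l-map}
There is a continuous $G$-equivariant map $h\colon\R\to Z$ such that $h^{-1}(V)=\Omega(V)$ for every open set $V$. If $V$ is a chart, then $h$ maps each component of $\Omega(V)$ injectively into a plaque.
\end{lem}

\begin{proof}
Let $\xi\in\R$. Some $z\in Z$ satisfies $\xi\in\Omega(U)$ for all $U\ni z$, since otherwise $G$ would fix $\xi$ by \ref{A1}. This point is unique by Lemma \ref{l-disjoint}; call it $h(\xi)$. The map $h$ is equivariant, and $h^{-1}(V)\subset\Omega(V)$. Conversely, suppose that $h(\xi)\notin V$ and $g\in G_V$. Then $\supp(g)$ and $h(\xi)$ have disjoint neighbourhoods, so $g$ fixes $\xi$ by Lemma \ref{l-disjoint}. Thus $h^{-1}(V)=\Omega(V)$, and $h$ is continuous.

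Let $V$ be a chart and $J$ a component of $\Omega(V)$. Plaques are closed in $V$ and $G_V$-invariant, and $G_V$ acts minimally on $J$. So $h(J)$ lies in one plaque, which we identify with an interval.

Suppose that $h(\xi_1)=h(\xi_2)$, with $\xi_1<\xi_2$ in $J$. By Lemma \ref{l-nowhere}, $h$ is not constant on $[\xi_1,\xi_2]$. So it attains its maximum or its minimum over this interval at a point $\xi$ with $h(\xi)\ne h(\xi_1)$; say its maximum. Choose a neighbourhood $U\subset V$ of $h(\xi)$ not containing $h(\xi_1)$. By \ref{A2}, some $g\in G_U$ moves $h(\xi)$ upwards. It fixes $\xi_1$ and $\xi_2$, as they are outside $\Omega(U)$. So $\rho(g)(\xi)\in[\xi_1,\xi_2]$ and $h(\rho(g)(\xi))>h(\xi)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-classification}]
The map $h$ has two lifts to $Y$, exchanged by $\sigma$. By Lemma \ref{l-map}, each of them moves strictly monotonically along an orbit, and one of them moves forwards. Call it $\tilde h$, and set $y=\tilde h(0)$. Then
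\[\tilde h(\xi)=\Phi^{k(\xi)}y\]
for a continuous increasing map $k\colon\R\to\R$ with $k(0)=0$. We claim that for every $g\in G$,
\begin{equation}\label{e-conj}
k(\rho(g)(\xi))=k(\xi)+\tau_g(\tilde h(\xi))=\rho_y(g)(k(\xi)).
\end{equation}
By \ref{A1}, we may assume that $g$ is supported in a chart $V=\pi(B)$. If $\xi\notin\Omega(V)$, then $\rho(g)(\xi)=\xi$ and $\tau_g(\tilde h(\xi))=0$. Otherwise, $\xi$ and $\rho(g)(\xi)$ lie in one component $J$ of $\Omega(V)$. The set $\tilde h(J)$ lies in one plaque of $B$ or of $\sigma B$, and on $J$ the map $k$ is the time coordinate of $\tilde h$ up to an additive constant. The points $\tilde h(\rho(g)(\xi))$ and $g.\tilde h(\xi)$ belong to this plaque and have the same image in $Z$, so they are equal. This proves \eqref{e-conj}.

The image of $k$ is an open interval invariant under the minimal action $\rho_y$, so it is $\R$. Hence $k$ is a pointed conjugacy.
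\end{proof}

\begin{cor}\label{c-centraliser}
If $G$ is ample, the centraliser of $\rho_y(G)$ in $\homeo_0(\R)$ consists of the translations $\tr_s$ such that $\Phi^sy=y$.
\end{cor}

\begin{proof}
These translations commute with $\rho_y(G)$. Conversely, let $k$ be in the centraliser and $s=k(0)$. Then $\tr_{-s}k$ is a pointed conjugacy from $\rho_y$ to $\rho_{\Phi^sy}$, so $\Phi^sy=y$. Thus $\tr_{-s}k$ centralises a minimal action and fixes $0$, so it is the identity.
\end{proof}

\section{Flows with fixed points}\label{s-fixed}

We now prove Theorem \ref{t-fixed}. Let $(Y,\Phi)$ be admissible, with involution $\sigma$ and fixed set $F\cong\Sph^{n-1}$, and set $Y_0=Y\setminus F$. The case $n=0$ is Theorem \ref{t-main}, and if $Y_0=\emptyset$ we can take $G=\Z^n$. So we assume that $n\ge1$ and $Y_0\ne\emptyset$.

\subsection{Two time scales}
A \emph{clock} for a flow $\Phi$ on $Y_0$ is a bounded continuous map $\psi$ from $Y_0$ to a Euclidean space, for which there are $C,\varepsilon>0$ such that
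\begin{equation}\label{e-clock}
\tfrac12|t|\le|\psi(\Phi^ty)-\psi(y)|\le C|t|\qquad\text{for all }y\in Y_0,\ |t|\le\varepsilon.
\end{equation}
The point is that finitely many functions witness the motion uniformly, although $Y_0$ may be non-compact and of infinite dimension. The following is proved in Appendix \ref{appendix}.

\begin{prop}\label{p-clocks}
After replacing $\Phi$ by a flow with the same oriented orbits, Assumption \ref{standing} holds, and there are
\begin{itemize}
\item a continuous odd map $\chi=(\chi_1,\dots,\chi_n)\colon Y\to\R^n$ with $|\chi|\le1$, which restricts to a homeomorphism $F\to\Sph^{n-1}$, and
\item an even function $R\colon Y_0\to[1,+\infty)$ tending to infinity at $F$,
\end{itemize}
both smooth on $Y_0$, with the following properties. We have $|XR|\le1$ and $|X\chi|\le1/(2R)$. Both $\Phi$ and the flow $\hat\Phi$ generated by $X/R$ admit clocks on $Y_0$.
\end{prop}

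Fix clocks $\psi$ for $\Phi$ and $\hat\psi$ for $\hat\Phi$, and let $\varepsilon\le1$ be such that \eqref{e-clock} holds for $\psi$. Since $|X\log R|\le1$, we have
\begin{equation}\label{e-slow}
e^{-|t|}\le R(\Phi^ty)/R(y)\le e^{|t|}.
\end{equation}
For $y\in Y_0$, let $\kappa_y(t)=\int_0^tR(\Phi^uy)\,du$, so that $\Phi^ty=\hat\Phi^{\kappa_y(t)}y$. We read an element $g\in\Hsf(Y)$ in the time of $\hat\Phi$ by setting
\[\hat\tau_g(y)=\kappa_y(\tau_g(y)),\qquad\hat\rho_y(g)=\kappa_y\,\rho_y(g)\,\kappa_y^{-1}\colon\ t\mapsto t+\hat\tau_g(\hat\Phi^ty).\]
By \eqref{e-slow}, the maps $\hat\rho_y(g)$, $y\in Y_0$, are uniformly bi-Lipschitz, and $\hat\tau_g$ is bounded if and only if $R\,\tau_g$ is bounded. Moreover $g.\hat\Phi^ty=\hat\Phi^{\alpha_g(y,t)}(g.y)$, where
\[\alpha_g(y,t)=\hat\rho_y(g)(t)-\hat\rho_y(g)(0).\]

Define $a_1,\dots,a_n\in\Hsf(Y)$ by $\tau_{a_i}=\varepsilon\chi_i$, and set $b_{il}=(a_la_i)^{-1}a_ia_l$. We have
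\[\tau_{a_ia_l}(y)-\tau_{a_la_i}(y)=\varepsilon\big(\chi_i(a_l.y)-\chi_i(y)\big)-\varepsilon\big(\chi_l(a_i.y)-\chi_l(y)\big).\]
This vanishes on $F$. On $Y_0$ its absolute value is at most $e/R(y)$, by \eqref{e-slow} and the bound on $X\chi$. As the maps $\rho_y(a_la_i)$ are uniformly bi-Lipschitz, it follows that $\tau_{b_{il}}$ vanishes on $F$ and that $\hat\tau_{b_{il}}$ is bounded.

\subsection{A compactification without fixed points}

\begin{lem}\label{l-compactification}
There is a compact metrisable space $\hat Y$ containing $Y_0$ as a dense open subset, with the following properties.
\begin{enumerate}
\item The flow $\hat\Phi$ and the involution $\sigma$ extend to $\hat Y$, where they satisfy Assumption \ref{standing}. The extended flow has no fixed point.
\item The maps $a_i^{\pm1}$ extend to symmetries of $(\hat Y,\hat\Phi)$, and the functions $\hat\tau_{b_{il}}$ extend to elements of $\Hsf(\hat Y)$.
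\item For every $p\in\hat Y\setminus Y_0$, some $a_i$ sends $p$ outside its $\hat\Phi$-orbit.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal C$ be the Banach algebra of bounded continuous real functions $u$ on $Y_0$ such that $\|u\circ\hat\Phi^t-u\|\to0$ as $t\to0$. It is preserved by $\hat\Phi$ and $\sigma$. It is also preserved by the $a_i^{\pm1}$, which are Lipschitz along $\hat\Phi$-orbits. It contains the following functions:
\begin{itemize}
\item the restrictions of continuous functions on $Y$;
\item the coordinates of $\psi$ and $\hat\psi$, and the functions $\hat\tau_{b_{il}}$;
\item the functions $\alpha_q(\cdot,t)$, for $q=a_i^{\pm1}$ and $t\in\Q$.
\end{itemize}
Indeed, $\hat\Phi$ is a continuous flow on $Y$, and the functions in the last two items are bounded and Lipschitz along $\hat\Phi$. Let $\mathcal A\subset\mathcal C$ be the closed algebra generated by all the images of these functions under the countable group generated by $\sigma$, the $a_i$ and the $\hat\Phi^t$, $t\in\Q$. It is separable, and by definition of $\mathcal C$ it is preserved by $\hat\Phi^t$ for all real $t$.

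Let $\hat Y$ be the spectrum of $\mathcal A$. It is compact and metrisable, and $Y_0$ maps to it with dense image. The inclusion $C(Y)|_{Y_0}\subset\mathcal A$ gives a continuous map $\varpi\colon\hat Y\to Y$ extending the identity of $Y_0$. If $p=\lim y_m$ with $y_m\in Y_0$, and $\varpi(p)\in Y_0$, then $y_m\to\varpi(p)$ in $Y_0$, so $p=\varpi(p)$. Hence $Y_0=\varpi^{-1}(Y_0)$ is embedded as an open set.

The maps $\sigma$, $a_i$ and $\hat\Phi^t$ extend to homeomorphisms of $\hat Y$, and the extended flow is continuous because $\mathcal A\subset\mathcal C$. The involution has no fixed point since $\varpi\sigma=\sigma\varpi$. The inequalities \eqref{e-clock} for $\hat\psi$ pass to $\hat Y$ by density, so the flow has no fixed point. This proves (1).

The functions $\alpha_q$ are uniformly Lipschitz in $t$, so they extend continuously to $\hat Y\times\R$. The identities and bi-Lipschitz bounds needed for (2) hold on $Y_0$, hence on $\hat Y$.

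For (3), write $p=\lim y_m$ with $y_m\in Y_0$. Then $y_m\to\varpi(p)\in F$, so $R(y_m)\to+\infty$. By \eqref{e-slow}, $\kappa_{y_m}^{-1}(t)\to0$ for every $t$. So the upper bound in \eqref{e-clock} shows that $\psi$ is constant on the $\hat\Phi$-orbit of $p$. Choose $i$ with $\chi_i(\varpi(p))\ne0$. The lower bound gives
\[|\psi(a_i.p)-\psi(p)|=\lim_m\big|\psi(\Phi^{\varepsilon\chi_i(y_m)}y_m)-\psi(y_m)\big|\ge\tfrac\varepsilon2|\chi_i(\varpi(p))|>0.\qedhere\]
\end{proof}

Let $u$ be the function defining an element of $\Hsf(\hat Y)$. By \eqref{e-slow}, the function $y\mapsto\kappa_y^{-1}(u(y))$ on $Y_0$ tends to $0$ at $F$, and its extension by $0$ belongs to $\Hsf(Y)$. Since $Y_0$ is dense in $\hat Y$, this identifies $\Hsf(\hat Y)$ with a subgroup of $\Hsf(Y)$, which contains the elements $b_{il}$. We denote by $\hat\rho_p$ the action of $\Hsf(\hat Y)$ associated with $p\in\hat Y$; for $p\in Y_0$ this agrees with the notation above. By \eqref{e-symmetry}, the automorphism $(a_i)_*$ of $\Hsf(\hat Y)$ is the conjugation by $a_i$ in $\Hsf(Y)$.

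\subsection{The group and its actions}

\begin{proof}[Proof of Theorem \ref{t-fixed}]
By Theorem \ref{t-existence}, there is an ample group $N\le\Hsf(\hat Y)$ which contains the $b_{il}$ and is normalised by the $a_i$. It is finitely generated and perfect. Set
\[G=\langle N,a_1,\dots,a_n\rangle\le\Hsf(Y).\]
Then $G$ is finitely generated and $G/N$ is abelian. For $y\in F$, the action $\rho_y$ is trivial on $N$ and sends $a_i$ to the translation by $\varepsilon\chi_i(y)$. So $G/N\cong\Z^n$, and the actions $\rho_y$, $y\in F$, represent each conjugacy class of non-trivial actions of $G/N$ by translations exactly once. For $y\in Y_0$, the action $\rho_y$ is pointed conjugate to $\hat\rho_y$. By Lemma \ref{l-ample}, the restrictions of these actions to $N$ are minimal, and no two of them are pointed conjugate. So Lemma \ref{l-embedding} applies to $G$, and provides $j\colon Y\to\D$.

Let $\rho$ be a minimal or cyclic action of $G$. We must show that $r(\rho)\in j(Y)$, unless both $\Phi$ has a periodic orbit and $r(\rho)$ lies on a periodic orbit.

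If $\rho(N)$ is trivial, then by H\"older's theorem $\rho$ is pointed conjugate to an action by translations, hence to some $\rho_y$ with $y\in F$. Assume that $\rho(N)$ is not trivial. As $N$ is perfect, $\rho$ is not cyclic, so it is minimal. The set $\fix(\rho(N))$ is $G$-invariant, hence empty. Being finitely generated and perfect, $N$ has a unique minimal set. This set is $G$-invariant, so $\rho|_N$ is minimal. By Theorem \ref{t-classification}, after a pointed conjugacy we have $\rho|_N=\hat\rho_p$ for some $p\in\hat Y$.

Fix $i$, and set $q=a_i$ and $s=\rho(q)(0)$. The map $\tr_{-s}\rho(q)$ is a pointed conjugacy from $\hat\rho_p$ to the action $g\mapsto\hat\rho_{\hat\Phi^sp}(qgq^{-1})$ of $N$. By \eqref{e-symmetry}, $\hat\rho_p$ is also pointed conjugate to $g\mapsto\hat\rho_{q.p}(qgq^{-1})$. So the actions of $N$ associated with $\hat\Phi^sp$ and $q.p$ are pointed conjugate, and $q.p=\hat\Phi^sp$. Since this holds for every $i$, Lemma \ref{l-compactification}(3) gives $p\in Y_0$.

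Now $\rho$ and $\hat\rho_p$ are two actions of $G$ which agree on the normal subgroup $N$. So for every $g\in G$, the map $\hat\rho_p(g)^{-1}\rho(g)$ centralises $\hat\rho_p(N)$. By Corollary \ref{c-centraliser}, it is a translation by a period of $p$. If $p$ is not periodic, then $\rho=\hat\rho_p$ and $r(\rho)=j(p)$. If $p$ has period $\omega>0$ for $\hat\Phi$, then $\rho$ commutes with $\tr_\omega$, and $r(\rho)$ lies on a periodic orbit by \eqref{e-r}.
\end{proof}

\begin{rem}
The proof shows that the orbits in $\D\setminus j(Y)$ all come from the periodic orbits of $Y$, through the modification $\rho\mapsto\rho^v$ used for Proposition \ref{p-obstruction}.
\end{rem}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{c-moduli}]
A continuous retraction is a quotient map, so the space of semi-conjugacy classes is homeomorphic to the orbit space of $(\D,\Psi)$. The map $\iota$ induces an involution of this space, and we claim that it has no fixed point. Suppose that $\iota(\rho)=\Psi^s(\rho)$. Then $\iota(\Psi^t(\rho))=\Psi^{s-k(t)}(\rho)$ for some $k\in\homeo_0(\R)$. Solving $s-k(t)=t$ gives a fixed point of $\iota$ in $\D$, which is impossible.

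Conversely, let $\theta$ be a fixed-point-free involution of a compact metrisable space $K$. The rotation flow on $K\times\R/\Z$ has orbit space $K$, and is freely reversible through $(x,t)\mapsto(\theta(x),-t)$. So Theorem \ref{t-main} applies. For the last statement, apply this to $K\times\{\pm1\}$, and recall that $j\sigma=\iota j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-simple}]
Consider the disjoint union of $(Y,\Phi)$ and its time-reverse, with the involution exchanging the two copies, so that $Z=Y$. Let $G$ be an ample group for this flow. In view of the proof of Theorem \ref{t-main}, only simplicity is left to prove. We use Higman's commutator argument.

Let $K$ be a normal subgroup containing an element $g\ne1$. There are no periodic orbits, so $g$ moves some $z\in Z$. Take a neighbourhood $V$ of $z$ disjoint from $g.V$. For $a,b\in G_V$ we have $[a,b]=[[a,g],b]\in K$. So by \ref{A2}, $K$ contains $G_U$ for some non-empty open set $U$. Each $G$-orbit is dense in its $\Phi$-orbit, hence in $Z$, so the translates of $U$ cover $Z$. By \ref{A1}, $K=G$.
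\end{proof}

\appendix
\section{Time changes}\label{appendix}

\subsection{Straightening the involution}

\begin{proof}[Proof of Lemma \ref{l-straighten}]
For $y\in Y_0$, let $\alpha(y,\cdot)\in\homeo_0(\R)$ fix $0$ and satisfy $\sigma\Phi^ty=\Phi^{-\alpha(y,t)}\sigma y$. It is unique, because the group of periods of $\sigma y$ is discrete. Uniqueness and $\sigma^2=\mathrm{id}$ give
\[\alpha(y,s+t)=\alpha(y,s)+\alpha(\Phi^sy,t),\qquad\alpha(\sigma y,-\alpha(y,t))=-t.\]
Let $u$ be the time coordinate of a flow box around $\sigma y_0$. For $(y,t)$ close to $(y_0,0)$, the orbit segment $\sigma\Phi^{[-|t|,|t|]}y$ stays in the box, so $\alpha(y,t)=u(\sigma y)-u(\sigma\Phi^ty)$. With the first identity, this shows that $\alpha$ is continuous on $Y_0\times\R$.

Set $\beta(y,t)=t+\alpha(y,t)$, which is again a continuous cocycle. The formula $\Phi'^{\,\beta(y,t)}y=\Phi^ty$ defines a flow on $Y_0$. Since $|\beta(y,t)|\ge|t|$, it extends continuously to $Y$ by fixing the other points. The second identity gives $\beta(\sigma y,-\alpha(y,t))=-\beta(y,t)$. Hence $\sigma\Phi'^{\,\beta(y,t)}y=\Phi^{-\alpha(y,t)}\sigma y=\Phi'^{\,-\beta(y,t)}\sigma y$.
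\end{proof}

\subsection{Existence of clocks}
We first immerse all orbits simultaneously in a fixed Euclidean space, using Nash's twisting construction \cite{Nash}.

\begin{lem}\label{l-immersion}
There is a smooth map $f\colon Y_0\to\R^4$ with $|Xf|\ge1$.
\end{lem}

\begin{proof}
Choose a locally finite family $(B_m)_{m\ge1}$ of flow boxes in $Y_0$, with time coordinates $u_m$. Choose smooth functions $\zeta_m$ with compact support in $B_m$, such that $\max_m\zeta_m\ge6$ everywhere. Identify $\R^4$ with the quaternions. Starting from $f_0=0$, and writing $v_m=1+Xf_m$, define
\[f_m=f_{m-1}+\frac{\zeta_m}{M_m}\,v_{m-1}\big(\mathbf i\sin(M_mu_m)-\mathbf j\cos(M_mu_m)\big).\]
Then
\[v_m=v_{m-1}\Big(1+\zeta_m\big(\mathbf i\cos(M_mu_m)+\mathbf j\sin(M_mu_m)\big)\Big)+e_m,\]
where $|e_m|=|X(\zeta_mv_{m-1})|/M_m$. Choose the constant $M_m$ so large that $|e_m|\le2^{-m-1}$. We get
\[|v_m|\ge|v_{m-1}|\sqrt{1+\zeta_m^2}-2^{-m-1}.\]
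So $|v_m|\ge1/2$ for all $m$. At a point where $\zeta_m\ge6$, it follows that $|v_l|\ge5/2$ for all $l\ge m$. The sequence $(f_m)$ is locally eventually constant, and its limit $f$ satisfies $|Xf|\ge3/2$.
\end{proof}

\begin{lem}\label{l-clock}
Let $f=(f_1,\dots,f_d)\colon Y_0\to\R^d$ be smooth with $|Xf|=1$. Let $w\colon Y_0\to(0,1]$ be smooth and satisfy
\begin{equation}\label{e-gentle}
|Xw|\le1,\qquad|X^2w|\le1,\qquad w|X^2f|\le1.
\end{equation}
Then the flow generated by $D=wX$ admits a clock.
\end{lem}

\begin{proof}
Let $\beta$ be a smooth function with compact support in $(1/2,2)$, equal to $1$ near $[3/4,3/2]$. Define $\psi\colon Y_0\to\mathbb C^{2d}$ by
\[\psi_{l,\delta}=\sum_{m\in2\Z+\delta}\beta(2^mw)\exp(i\,2^mf_l),\qquad1\le l\le d,\quad\delta\in\{0,1\}.\]
The terms of each sum have disjoint supports, so $\psi$ is bounded and smooth. On the support of the $m$-th term we have $2^mw\le2$. There, \eqref{e-gentle} bounds the functions
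\begin{align*}
D(2^mw)&=2^mw\,Xw,& D^2(2^mw)&=2^mw\big((Xw)^2+wX^2w\big),\\
D(2^mf)&=2^mw\,Xf,& D^2(2^mf)&=2^mw\big(Xw\,Xf+wX^2f\big),
\end{align*}
independently of $m$. So $D\psi$ and $D^2\psi$ are bounded. At any point, some $m$ satisfies $2^mw\in[3/4,3/2]$, and the corresponding coordinates give $|D\psi|\ge2^mw|Xf|\ge3/4$. Now \eqref{e-clock} follows from Taylor's formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-clocks}]
By Lemma \ref{l-straighten}, we may assume that Assumption \ref{standing} holds. It continues to hold for the flow generated by $wX$ whenever $w$ is even, and if $w$ is smooth then the smooth functions on $Y_0$ are unchanged. Take $f$ as in Lemma \ref{l-immersion} and replace it by $(f,f\circ\sigma)$, so that $|Xf|\ge1$ is even. Passing to the flow generated by $X/|Xf|$, we may assume that $|Xf|=1$.

By admissibility, there is an odd homeomorphism $F\to\Sph^{n-1}$. Extend it to a continuous map from $Y$ to the unit ball, take the odd part, and convolve along the flow with a smooth even probability density of compact support. This gives $\chi$. Let $(\lambda_m)_{m\ge1}$ be a locally finite partition of unity on $Y_0$ by smooth even functions with compact support, and set $R=\sum_mm\lambda_m$.

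Given a continuous function $\eta\colon Y_0\to(0,+\infty)$, choose $\delta_m>0$ so that $\delta_m\lambda_m$ and its first two derivatives are bounded in absolute value by $2^{-m}\eta$. Then $w=\sum_m\delta_m\lambda_m$ is positive, smooth and even, and $w,|Xw|,|X^2w|\le\eta$. By the Leibniz rule, for a sufficiently small function $\eta$, both $w$ and $w/R$ take values in $(0,1]$ and satisfy \eqref{e-gentle}, and moreover $w|XR|\le1$ and $w|X\chi|\le1/(2R)$. By Lemma \ref{l-clock}, the flow generated by $wX$ has all the required properties.
\end{proof}

\end{document}
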